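\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tmr}{tmr}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\codim}{codim}
\newcommand\F{\mathbb{F}}
\newcommand\one{\mathbf{1}}

\title{The tournaments that force large inversion number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inverting a set of vertices in an oriented graph reverses every arc inside it, and the inversion number is the least number of inversions that destroy all directed cycles.

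We characterise the tournaments of large inversion number. We describe three tournaments, each made of two or three transitive parts of size $k$, and show that every tournament with inversion number at least $2^{Ck}$ contains one of them, up to reversing the arcs within or between parts. The exponential bound is optimal apart from the value of $C$. It follows that there are exactly $30$ minimal hereditary classes of tournaments of unbounded inversion number, and that an infinite tournament has infinite inversion number if and only if it contains one of $60$ explicit countable tournaments.

The key step is to show that the inversion number is within a constant factor of the slice rank of the tensor of cyclic triangles. Unlike the inversion number and the tournament minimum rank, this parameter is exactly additive over dijoins.
\end{abstract}

\section{Introduction}

To \emph{invert} a set $X$ of vertices in an oriented graph $D$ is to reverse all arcs of $D[X]$. The \emph{inversion number} $\inv(D)$, which goes back to Belkhechine \cite{Bel}, is the least number of inversions that make $D$ acyclic. An upper bound on $\inv(D)$ can be certified by listing the sets. Much of the work in the area has been a search for reasons why $\inv(D)$ should be large.

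One source of lower bounds is the \emph{dijoin} $D_1\to D_2$, which consists of disjoint copies of $D_1$ and $D_2$ and all arcs from the first to the second. Pouzet, Si Kaddour and Thatte \cite{PKT} proved that the iterated dijoin of $k$ cyclic triangles has inversion number $k$. Bang-Jensen, da Silva and Havet \cite{BSH} conjectured that $\inv$ is additive over all dijoins, but counterexamples were found in \cite{Alon,Aubian}. Behague, Johnston, Morrison and Ogden \cite{BJMO} then introduced the tournament minimum rank $\tmr$, which is within one of $\inv$. Extending work of Wang, Yang and Lu \cite{WYL}, Behague and Gaudart-Wifling \cite{BG} proved that $\tmr$ is additive when one factor has $\tmr\le2$, and conjectured that it always is. This too is false: Behague and Cromwell \cite{BC} and Williams \cite{Wil} showed that $\inv(D_1\to D_2)$ can be as small as $(\frac12+o(1))(\inv(D_1)+\inv(D_2))$.

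Large inversion number is also known for random tournaments \cite{Alon,Aubian} and for some individual families, such as the one in \cite{Mao}. Belkhechine, Bouaziz, Boudabbous and Pouzet \cite{BBBP} proved that, for each fixed $m$, the tournaments with $\inv\le m$ are defined by finitely many forbidden subtournaments, but their theorem does not say what these look like.

Two questions remain from this work. Which structures are responsible for a large inversion number? And is there an additive quantity behind it, now that $\inv$ and $\tmr$ are known not to be additive? We answer the first for tournaments and the second for all oriented graphs. We begin by describing the structures.

\begin{defn}\label{def:three}
Let $k$ be a positive integer or $\infty$, and let $i$ range over the positive integers with $i\le k$.
\begin{enumerate}[i.]
\item The \emph{join} $J_k$ consists of cyclic triangles $a_i\to b_i\to c_i\to a_i$, with all other arcs directed from the smaller index to the larger.
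\item The \emph{ladder} $L_k$ is obtained from the transitive tournament $a_1<a_2<\dots<b_1<b_2<\dots$ by reversing the arc $a_ib_i$ for each $i$.
\item The \emph{staircase} $S_k$ is obtained from the transitive tournament $a_1<b_1<c_1<a_2<b_2<c_2<\dots$ by reversing every arc that goes from some $c_i$ to some $a_j$.
\end{enumerate}
The sets $A=\{a_i\}$, $B=\{b_i\}$ and $C=\{c_i\}$ are the \emph{parts}. The \emph{interlaced} pairs of parts are $AB$, $BC$ and $CA$ in the join, and $AB$ and $BC$ in the staircase. The ladder has none.

A \emph{twist} $X$ is a choice of one of the three shapes, of some of its parts, and of some of its interlaced pairs. The tournament $X_k$ is obtained by reversing all arcs inside each chosen part and between each chosen pair.
\end{defn}

We identify twists of the join that differ by a cyclic renaming of $a,b,c$. There are then $(64+4+4)/3=24$ twists of the join, $4$ of the ladder and $32$ of the staircase, making $60$ in all. Our main theorem says that they account for every instance of large inversion number.

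\begin{thm}\label{thm:main}
There is a constant $C_0$ such that the following hold for every positive integer $k$.
\begin{enumerate}[i.]
\item Every tournament $T$ with $\inv(T)\ge2^{C_0k}$ contains $X_k$ for some twist $X$.
\item Every twist $X$ satisfies $\inv(X_k)\ge k/6-4$.
\item If $k$ is large, then some tournament with inversion number at least $2^{k/2-2}$ contains no $X_k$.
\end{enumerate}
\end{thm}

The list cannot be shortened, except that in the finite setting its members coincide in pairs. A class of tournaments is \emph{hereditary} if it is closed under isomorphism and taking subtournaments. Write $\mathcal C(X)$ for the class of finite tournaments contained in $X_\infty$.

\begin{thm}\label{thm:basis}\leavevmode
\begin{enumerate}[i.]
\item A hereditary class of finite tournaments has unbounded inversion number if and only if it contains $\mathcal C(X)$ for some twist $X$. There are exactly $30$ distinct classes $\mathcal C(X)$, and none contains another.
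\item An infinite tournament cannot be made transitive by finitely many inversions if and only if it contains $X_\infty$ for some twist $X$. None of these $60$ tournaments contains another.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:gap}
In a hereditary class of finite tournaments, either the inversion number is bounded, or for every $n\ge3$ some member on $n$ vertices has inversion number at least $n/18-5$. For a class given by finitely many forbidden subtournaments, it is decidable which case holds.
\end{cor}

The closest earlier result of this kind that we know is due to Boudabbous and Pouzet \cite{BP}. They found twelve tournaments that characterise when an infinite tournament is a lexicographic sum of transitive tournaments over a finite tournament, a property which is strictly stronger than having finite inversion number. Unavoidable subtournaments have also been studied for primality \cite{Liu}, chromatic number \cite{KK} and clique number \cite{Crew}.

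The proof of Theorem~\ref{thm:main} depends on our answer to the second question.

\begin{defn}
The \emph{triangle tensor} of a tournament $T$ is the map $\tau_T\colon V(T)^3\to\F_2$ with $\tau_T(u,v,w)=1$ exactly when $\{u,v,w\}$ induces a cyclic triangle. Let $\sigma(T)$ be its slice rank (see Section~\ref{sec:prelim}). For an oriented graph $D$, let $\sigma(D)$ be the minimum of $\sigma(T)$ over all tournaments $T\supseteq D$ on $V(D)$.
\end{defn}

\begin{thm}\label{thm:sigma}
For all oriented graphs $D,D_1,D_2$,
\[
\tfrac13\sigma(D)\le\inv(D)\le6\sigma(D)+5
\qquad\text{and}\qquad
\sigma(D_1\to D_2)=\sigma(D_1)+\sigma(D_2).
\]
\end{thm}

Thus the dijoin conjecture is true for a parameter that determines the inversion number up to a constant factor. The additivity is a direct consequence of a theorem of Gowers \cite{Gow}. The main point is the upper bound, which turns a decomposition of $\tau_T$ into a short sequence of inversions.

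\subsection{Paper structure}
Section~\ref{sec:prelim} collects what we need about tournament minimum rank and slice rank. In Section~\ref{sec:tmr} we compare the two for tournaments. We prove Theorem~\ref{thm:main} in Section~\ref{sec:unavoidable}, and Theorem~\ref{thm:basis} and Corollary~\ref{cor:gap} in Section~\ref{sec:minimal}. Section~\ref{sec:oriented} completes the proof of Theorem~\ref{thm:sigma}, and Section~\ref{sec:open} lists some open questions.

\subsection{Notation}
Tournaments are finite unless we say otherwise, and $T$ \emph{contains} $H$ if it has a subtournament isomorphic to $H$. All linear algebra is over $\F_2$. We write $e_v$ for the standard basis vectors of $\F_2^V$ and $\one$ for the all-ones vector. For a statement $P$, we let $\chi(P)$ be $1$ if $P$ is true and $0$ otherwise.

\section{Preliminaries}\label{sec:prelim}

\begin{defn}[\cite{BJMO}]
Let $T$ be a tournament on $V$. A symmetric $V\times V$ matrix $M$ over $\F_2$ is a \emph{decycling matrix} for $T$ if $T$ becomes transitive once we reverse every arc $uv$ with $M_{uv}=1$. The diagonal is unrestricted. The least rank of such a matrix is $\tmr(T)$.
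\end{defn}

\begin{lem}[{\cite[Corollary 3.2]{BJMO}}]\label{lem:bjmo}
Every tournament $T$ satisfies $\tmr(T)\le\inv(T)\le\tmr(T)+1$.
\end{lem}

We use the following finiteness theorem for just one value, $m=25$.

\begin{thm}[\cite{BBBP}]\label{thm:bbbp}
For every $m$ there is a $q$ such that every tournament with inversion number greater than $m$ has a subtournament on at most $q$ vertices with inversion number greater than $m$.
\end{thm}

We regard a map $f\colon V_1\times V_2\times V_3\to\F_2$ as a trilinear form on $\F_2^{V_1}\times\F_2^{V_2}\times\F_2^{V_3}$. Slice rank was introduced by Tao \cite{Tao}. We take as our definition the equivalent form from \cite{ST}:
\[
\sr(f)=\min\{\codim U_1+\codim U_2+\codim U_3 : f\text{ vanishes on }U_1\times U_2\times U_3\},
\]
where the $U_i$ are subspaces. Three properties are immediate:
\begin{itemize}
\item $\sr(f+g)\le\sr(f)+\sr(g)$;
\item composing the arguments of $f$ with linear maps does not increase $\sr(f)$, so neither does restricting $f$ to a smaller product set or extending it by zero;
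\item $\sr(f)\le1$ if one of the three coordinates is constant on the support of $f$.
\end{itemize}
We need one further result.

\begin{thm}[Gowers \cite{Gow}]\label{thm:gowers}
Slice rank is additive over direct sums. In particular \textup{(Tao \cite{Tao})}, the tensor $\chi(i=j=l)$ on $\{1,\dots,m\}^3$ has slice rank $m$.
\end{thm}

\section{Tournament Minimum Rank and the Triangle Tensor}\label{sec:tmr}

Our goal in this section is the following comparison.

\begin{thm}\label{thm:compare}
Every tournament $T$ satisfies $\frac13\sigma(T)\le\tmr(T)\le6\sigma(T)+4$.
\end{thm}

Fix a tournament $T$ on a set $V$ of $n$ vertices. For $v\in V$, let $\alpha_v\in\F_2^V$ be the indicator vector of the in-neighbourhood of $v$, and let $\beta_v=\alpha_v+e_v$. Let $\mathcal E$ be the multiset of the $2n+2$ vectors
\[
\alpha_v,\ \beta_v\quad(v\in V),\qquad 0,\qquad\one.
\]

\begin{defn}
For a subspace $W\le\F_2^V$, the multigraph $G_W$ has as its vertices the cosets of $W$ that meet $\mathcal E$. For each $v\in V$ it has an edge, also called $v$, joining $\alpha_v+W$ to $\beta_v+W$. It has one more edge, the \emph{root}, joining $0+W$ to $\one+W$.
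\end{defn}

Loops count twice, so the degree of a coset is the number of members of $\mathcal E$ in it. The next lemma describes $\tmr$ without mentioning vertex orderings. It is in the spirit of the connection between Euler tours and rank over $\F_2$ developed by Cohn and Lempel \cite{CL} and Bouchet \cite{Bou}.

\begin{lem}\label{lem:euler}
The least dimension of a subspace $W$ for which $G_W$ has a closed Euler trail is $\tmr(T)$.
\end{lem}

\begin{proof}
Given an ordering $v_1,\dots,v_n$ of $V$, put $s_i=e_{v_1}+\dots+e_{v_i}$, with $s_0=0$. For $i\ne j$, the arc between $v_i$ and $v_j$ disagrees with the ordering exactly when $\chi(v_j\to v_i)+\chi(j<i)=1$. Hence the decycling matrices that produce this ordering are precisely the matrices whose row $v_i$ has the form
\[
p_i+s_{i-1},\qquad p_i\in\{\alpha_{v_i},\beta_{v_i}\}.
\]
The choice of $p_i$ affects only the diagonal entry.

If $W$ is the row space of such a matrix, then the edge $v_i$ of $G_W$ joins $s_{i-1}+W$ to $s_i+W$. As $s_n=\one$, the edges $v_1,\dots,v_n$ followed by the root form a closed Euler trail.

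Conversely, take a closed Euler trail of $G_W$, and traverse it so that its last step is along the root from $\one+W$ to $0+W$. Let $v_1,\dots,v_n$ be the other edges in order, and choose $p_i\in\{\alpha_{v_i},\beta_{v_i}\}$ in the coset at which the trail enters $v_i$. Crossing $v_i$ adds $e_{v_i}$ to the current coset, so $p_i+s_{i-1}\in W$ for all $i$. These vectors are the rows of a decycling matrix of rank at most $\dim W$.
\end{proof}

The triangle tensor is the third moment of the same multiset.

\begin{lem}\label{lem:cubes}
For all $x,y,z\in\F_2^V$ we have $\tau_T(x,y,z)=\sum_{p\in\mathcal E}(x\cdot p)(y\cdot p)(z\cdot p)$.
\end{lem}

\begin{proof}
By trilinearity we may take $x,y,z$ to be $e_u,e_v,e_w$. Let $I=\{u,v,w\}$, a set of size one, two or three. The right-hand side is the parity of the number of $p\in\mathcal E$ that equal $1$ throughout $I$.

If $t\notin I$, then $\alpha_t$ and $\beta_t$ agree on $I$ and their contributions cancel. If $t\in I$, then $\alpha_t$ is not counted, while $\beta_t$ is counted exactly when $t$ is a sink of $T[I]$. The vector $\one$ is always counted. Now $T[I]$ has no sink if it is a cyclic triangle, and exactly one sink otherwise.
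\end{proof}

So if $\tau_T$ vanishes on $W^\perp$, then the vertices of odd degree in $G_W$ have zero third moment. The next lemma shows that such a set has many linear dependencies. Its hypothesis is a form of the triorthogonality condition of Bravyi and Haah \cite{BH}. The estimate for $L^2$ in its proof is related to the Kneser theorem for codes of Mirandola and Z\'emor \cite{MZ}, but we argue directly.

\begin{lem}\label{lem:tri}
Let $O$ be a finite set of nonzero vectors in a vector space over $\F_2$. Suppose that $\sum_{p\in O}\ell_1(p)\ell_2(p)\ell_3(p)=0$ for all linear functionals $\ell_1,\ell_2,\ell_3$. Then $\dim\spn O\le\frac4{11}|O|$.
\end{lem}

\begin{proof}
Let $d=\dim\spn O$. Choose a basis $O_1\subseteq O$ of $\spn O$ and identify it with the standard basis of $\F_2^d$. Let $L\le\F_2^O$ consist of the restrictions of linear functionals to $O$, and let $L^2$ be the span of the pointwise products of two members of $L$. Then $\dim L=d$, and the hypothesis says that $L^2\subseteq L^\perp$. Thus
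\[
|O|\ge d+\dim L^2,\qquad\text{where}\qquad\dim L^2=\dim\spn\{pp^T:p\in O\}.
\]
It is enough to show that $\dim L^2\ge7d/4$.

Taking $\ell_2=\ell_3$ in the hypothesis gives $\sum_{p\in O}pp^T=0$. Therefore $\sum_{p\in O\setminus O_1}pp^T$ is the identity matrix, and so $O\setminus O_1$ contains a second basis $O_2$. For $Q\subseteq O_2$ put $\Pi_Q=\sum_{p\in Q}pp^T$, and let $\mathcal Q$ be the family of sets $Q$ for which $\Pi_Q$ is diagonal. It is a vector space under symmetric difference. Since the matrices $pp^T$ with $p\in O_1$ span the diagonal matrices,
\[
\dim L^2\ge2d-\dim\mathcal Q.
\]

We claim that $Q\in\mathcal Q$ if and only if $Q$ is an orthonormal basis of a coordinate subspace. If it is such a basis, then $\Pi_Q$ is the coordinate projection onto that subspace. Conversely, the column space of $\Pi_Q$ is $\spn Q$, because $Q$ is linearly independent. If $\Pi_Q$ is diagonal, then $\spn Q$ is a coordinate subspace on which $\Pi_Q$ acts as the identity. So $\sum_{p\in Q}(p\cdot p')p=p'$ for each $p'\in Q$, and independence shows that $Q$ is orthonormal.

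As $O_2$ is a basis, $\spn(Q\cap Q')=\spn Q\cap\spn Q'$ for $Q,Q'\subseteq O_2$. By the claim, $\mathcal Q$ is closed under intersection. It is therefore spanned by its minimal nonempty members, and these are disjoint.

Let $Q\in\mathcal Q$ be nonempty. Its vectors have odd weight and are not in $O_1$, so they have weight at least three. They all lie in a coordinate subspace of dimension $|Q|$. Such a subspace contains no vector of weight at least three if $|Q|\le2$, and only one if $|Q|=3$. Hence $|Q|\ge4$, and $\dim\mathcal Q\le d/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
By Lemma~\ref{lem:euler}, there is a subspace $W$ of dimension $\tmr(T)$ for which all degrees in $G_W$ are even. For $x\in W^\perp$, the value $x\cdot p$ depends only on $p+W$. By Lemma~\ref{lem:cubes}, $\tau_T$ vanishes on $W^\perp\times W^\perp\times W^\perp$, and so $\sigma(T)\le3\tmr(T)$.

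For the upper bound, intersect the three subspaces that witness $\sigma(T)$. This gives a subspace $W$ of dimension $r\le\sigma(T)$ such that $\tau_T$ vanishes on $W^\perp\times W^\perp\times W^\perp$. We show that the edges of $G_W$ split into few trails.

Let $O\subseteq\F_2^V/W$ be the set of vertices of odd degree. The linear functionals on $\F_2^V/W$ are the members of $W^\perp$. By Lemma~\ref{lem:cubes}, the set $O\setminus\{0\}$ satisfies the hypothesis of Lemma~\ref{lem:tri}, so $\dim\spn O\le\frac4{11}|O|$. The degrees in $G_W$ are positive and sum to $2n+2$, so at most $n+1-|O|/2$ vertices have even degree. The vertices of $G_W$ span $\F_2^V/W$, since $\alpha_v+\beta_v=e_v$. Consequently
\[
n-r\le\tfrac4{11}|O|+n+1-\tfrac12|O|,
\qquad\text{that is,}\qquad
\tfrac12|O|\le\tfrac{11}3(r+1).
\]

Next consider the linear map that sends a set of edges to the sum of their endpoints in $\F_2^V/W$. It is onto and there are $n+1$ edges, so its kernel has dimension $r+1$. The edge set of a component with no vertex of odd degree lies in this kernel. These edge sets are nonempty and disjoint, so there are at most $r+1$ such components.

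A component with no vertex of odd degree is a single trail, and one with $2j>0$ such vertices splits into $j$ trails. Hence the edges of $G_W$ split into $t\le\frac{14}3(r+1)$ trails. Arrange them in a cyclic order. For each trail, add to $W$ a vector representing the difference between its last vertex and the first vertex of the next trail. For the resulting subspace $W'$, the trails join up into a closed Euler trail of $G_{W'}$. By Lemma~\ref{lem:euler},
\[
\tmr(T)\le r+\tfrac{14}3(r+1)<6r+5.\qedhere
\]
\end{proof}

For vertex sets $V_1,V_2,V_3$, not necessarily disjoint, let $\sigma(V_1,V_2,V_3)$ be the slice rank of the restriction of $\tau_T$ to $V_1\times V_2\times V_3$. This is subadditive when any one of the three sets is partitioned, which is the feature we shall exploit. As a first application, the easy inequality $\inv(D_1\to D_2)\le\inv(D_1)+\inv(D_2)$ has an analogue for tournaments with arbitrary arcs between the pieces.

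\begin{cor}\label{cor:three}
Suppose that $V(T)$ is partitioned into $N$ sets, and that the union of any three or fewer of them induces a tournament with inversion number at most $K$. Then $\inv(T)\le18N^3K+5$.
\end{cor}

\begin{proof}
The partition cuts $\tau_T$ into $N^3$ blocks. By Theorem~\ref{thm:compare} and Lemma~\ref{lem:bjmo}, each has slice rank at most $3K$. Thus $\sigma(T)\le3N^3K$, and we apply the same two results again.
\end{proof}

Three cannot be replaced by two, since any two parts of $J_k$ induce a transitive tournament.

\section{Unavoidable Subtournaments}\label{sec:unavoidable}

We deal with the two easier parts of Theorem~\ref{thm:main} first.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
In each shape we find vectors $x_i,y_i,z_i$ with $\tau(x_i,y_j,z_l)=\chi(i=j=l)$, identifying each vertex with its basis vector.
\begin{itemize}
\item In $J_k$, take $a_i$, $b_i$ and $c_i$, for $1\le i\le k$.
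\item In $S_k$ we have $\tau(a_i,b_j,c_l)=\chi(l<j<i)$. Take $a_i+a_{i+1}$, $b_i$ and $c_{i-1}+c_i$, for $2\le i\le k-1$.
\item In $L_k$ we have $\tau(a_{2i-1},a_{2j},b_{2l-1})=\chi(i=l)\chi(i\le j)$. Take $a_{2i-1}$, $a_{2i-2}+a_{2i}$ and $b_{2i-1}$, for $1\le i\le k/2$, where $a_0=0$.
\end{itemize}
By Theorem~\ref{thm:gowers}, each shape has $\sigma\ge k/2-1$, and so $\tmr\ge k/6-1$. A twist reverses arcs according to a symmetric matrix that is constant on each block given by the parts. This matrix has rank at most three, so the twist changes $\tmr$ by at most three. This proves (ii).

For (iii), take a uniformly random tournament on $n=\lfloor2^{k/2-1}\rfloor$ vertices. The expected number of transitive subtournaments on $k$ vertices is at most $n^k2^{-k(k-1)/2}\le2^{-k/2}$, and every $X_k$ contains one. By \cite{Alon}, the inversion number is at least $n-\sqrt{2n\log_2n}$ with probability tending to $1$.
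\end{proof}

For (i), we shall find many copies of a small tournament, with the same pattern of arcs between any two copies. We use the following terminology.

\begin{defn}
A \emph{template} is a pair $(H,\Gamma)$, where $H$ is a finite tournament and $\Gamma\colon V(H)^2\to\{0,1\}$. For $m$ finite or $\infty$, its \emph{expansion of length $m$} has vertices $x_i$, for $x\in V(H)$ and $1\le i\le m$. For each $i$ the vertices $x_i$ form a copy of $H$, and for $i<j$ we have $x_i\to y_j$ if and only if $\Gamma(x,y)=1$. The vertices $x_i$ for a fixed $x$ form the \emph{part} $x$. We call $x$ and $y$ \emph{linked} if $\Gamma(x,y)=\Gamma(y,x)$.
\end{defn}

Every vertex is linked to itself. If $x$ and $y$ are not linked and $\Gamma(x,y)=1$, then $x_i\to y_j$ whenever $i\ne j$.

To \emph{untwist} an expansion, we reverse all arcs between the parts $x$ and $y$ whenever $x$ and $y$ are linked and $\Gamma(x,y)=0$. This includes the case $x=y$. Afterwards, an arc between linked parts whose ends have different indices points towards the larger index. Let $H'$ be the tournament that $H$ becomes under this operation.

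\begin{lem}\label{lem:template}
Let $(H,\Gamma)$ be a template with $\tmr(H)\ge25$. Suppose that there is a labelling $\ell\colon V(H)\to\{1,2,3\}$ such that $\Gamma(x,y)=\gamma(x,\ell(y))$ for some function $\gamma$ with values in $\{0,1\}$. Then there is a twist $X$ such that, for every $k$ finite or $\infty$, the expansion of length $k+2$ contains $X_k$.
\end{lem}

\begin{proof}
We consider three cases in turn, assuming in each that the earlier ones do not occur.

\emph{Case 1: there are unlinked $a,b$ with $\Gamma(a,b)=1$ and $b\to a$ in $H$.} The parts $a$ and $b$ form a twist of the ladder.

\emph{Case 2: some $b$ is linked to both of an unlinked pair $a,c$.} Name the pair so that $\Gamma(a,c)=1$. Since Case 1 does not occur, all arcs between their parts go from $a$ to $c$. Untwist the expansion. For $2\le i\le k+1$, put
\[
a_i'=\begin{cases}a_i&\text{if $a\to b$ in $H'$,}\\a_{i-1}&\text{otherwise,}\end{cases}
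\qquad
c_i'=\begin{cases}c_i&\text{if $b\to c$ in $H'$,}\\c_{i+1}&\text{otherwise.}\end{cases}
\]
Then $a_i'\to b_j$ if and only if $i\le j$, and likewise $b_i\to c_j'$ if and only if $i\le j$. So the vertices $a_i',b_i,c_i'$ form $S_k$. Before untwisting, they formed a twist of the staircase.

\emph{Case 3: three pairwise linked vertices form a cyclic triangle in $H'$.} Their parts form a twist of the join.

Suppose that none of the cases occurs. We show that $\tmr(H)\le24$. Define the \emph{type} of $x$ to be $(\ell(x),\gamma(x,1),\gamma(x,2),\gamma(x,3))$. There are at most $24$ types. The value $\Gamma(x,y)$ depends only on the types of $x$ and $y$, and vertices of the same type are linked.

As Case 2 does not occur, being linked is an equivalence relation, and each class is a union of types. As Case 3 does not occur, $H'$ is transitive on each class. Order $V(H)$ by listing the classes in any order, and following $H'$ inside each class.

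Let $x$ precede $y$. If they are linked, then by the definition of $H'$ their arc in $H$ disagrees with the ordering exactly when $\Gamma(x,y)=0$. If they are unlinked, the same holds because Case 1 does not occur. In both situations the answer depends only on the two types. With diagonal entries $1-\Gamma(x,x)$, the decycling matrix for this ordering has equal rows at any two vertices of the same type. Its rank is at most $24$, a contradiction.
\end{proof}

Fix an integer $q\ge13$ as given by Theorem~\ref{thm:bbbp} for $m=25$.

\begin{lem}\label{lem:step}
Let $V_1,V_2,V_3$ be vertex sets in a tournament $T$ with $\sigma(V_1,V_2,V_3)\ge6q$. Then there are a set $R\subseteq V_1\cup V_2\cup V_3$ and sets $V_i'\subseteq V_i\setminus R$ such that
\begin{enumerate}[i.]
\item $|R|\le q$ and $\tmr(T[R])\ge25$;
\item for each $i$, all vertices of $V_i'$ have the same in-neighbours in $R$;
\item $\sigma(V_1',V_2',V_3')\ge\sigma(V_1,V_2,V_3)/(2\cdot8^q)$.
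\end{enumerate}
\end{lem}

\begin{proof}
The tournament induced by $V_1\cup V_2\cup V_3$ has $\sigma\ge78$, so its inversion number is at least $26$ by Theorem~\ref{thm:compare}. Theorem~\ref{thm:bbbp} and Lemma~\ref{lem:bjmo} give a set $R$ satisfying (i).

Deleting $R$ from all three sets lowers the slice rank by at most $3q$, so at least half of it remains. Partition each $V_i\setminus R$ into at most $2^q$ sets according to in-neighbourhood in $R$. This cuts the remaining tensor into at most $8^q$ blocks, and by subadditivity one of them satisfies (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $N=q\cdot2^{q^2}\cdot24^q$ and $m=N(k+2)$. By Lemma~\ref{lem:bjmo} and Theorem~\ref{thm:compare}, we have $\sigma(T)\ge(\inv(T)-5)/6$. So if $C_0$ is large enough, then
\[
\sigma(T)\ge6q\,(2\cdot8^q)^m.
\]
Starting from $V_1^1=V_2^1=V_3^1=V(T)$, we may therefore apply Lemma~\ref{lem:step} $m$ times. At step $s$ we obtain a set $R_s\subseteq V_1^s\cup V_2^s\cup V_3^s$ and nonempty sets $V_i^{s+1}\subseteq V_i^s\setminus R_s$. The sets $R_s$ are pairwise disjoint.

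For $x\in R_s$, let $\ell(x)$ be the least $i$ with $x\in V_i^s$. Let $\gamma(x,i)=1$ if $x$ sends an arc to every vertex of $V_i^{s+1}$, and let $\gamma(x,i)=0$ otherwise. In the latter case, $x$ receives an arc from every vertex of $V_i^{s+1}$. If $s<t$ and $y\in R_t$, then $y\in V_{\ell(y)}^{s+1}$. Hence, for $x\in R_s$,
\[
x\to y\quad\text{if and only if}\quad\gamma(x,\ell(y))=1.
\]

Up to isomorphism, there are at most $N$ possibilities for the tournament $T[R_s]$ together with the functions $\ell$ and $\gamma$ on it. So $k+2$ of the sets $R_s$ carry isomorphic structures. Their union induces the expansion of length $k+2$ of a template satisfying the hypotheses of Lemma~\ref{lem:template}, and so contains some $X_k$.
\end{proof}

\section{Hereditary Classes and Infinite Tournaments}\label{sec:minimal}

For each twist $X$, the tournaments $X_k$ are the expansions of a template, whose second component we denote by $\Gamma_X$. Two distinct parts are linked exactly when they are interlaced. A part or an interlaced pair is chosen in $X$ exactly when $\Gamma_X$ is $0$ on it. So $X$ is determined by its shape and $\Gamma_X$.

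Let $X^*$ be the twist obtained by making the opposite choice for every part and every interlaced pair, and then, in the case of the join, exchanging the names $b$ and $c$. Reading the indices of a finite expansion backwards replaces $\Gamma(x,y)$ by $1-\Gamma(y,x)$. For the join and the ladder, this turns $X_k$ into $X_k^*$. For the staircase, the shift of indices in Case 2 of Lemma~\ref{lem:template} then produces $X^*_{k-2}$. Since $X^{**}=X$, it follows that $\mathcal C(X)=\mathcal C(X^*)$.

Moreover $X^*\ne X$. For the join and the staircase, the number of chosen parts changes from $p$ to $3-p$. For the ladder, the choice for $A$ changes.

\begin{lem}\label{lem:rigid}
Let $X$ and $Y$ be twists. If $X_\infty$ is contained in $Y_\infty$, then $Y=X$. If $X_k$ is contained in $Y_\infty$ for every finite $k$, then $Y=X$ or $Y=X^*$.
\end{lem}

\begin{proof}
Take an embedding of $X_k$ in $Y_\infty$, where $k$ is large or infinite, and let $f_x(i)$ be the index of the image of $x_i$. By Ramsey's theorem, we may pass to a large (respectively infinite) set of indices, which we renumber, so that
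\begin{itemize}
\item each part $x$ is mapped into a single part $\varphi(x)$ of $Y_\infty$;
\item the comparison of $f_x(i)$ with $f_y(j)$ depends only on $x$, $y$ and the comparison of $i$ with $j$.
\end{itemize}
Each $f_x$ is injective and hence strictly monotone. In particular $f_x(i)\ne f_y(j)$ when $i<j$, as otherwise $f_y(2)=f_x(1)=f_y(3)$.

Let $x$ and $y$ be distinct parts, and suppose that $f_x(i)<f_y(j)$ for all $i\ne j$. The same then holds for $i=j$, because $f_y(2)$ lies between $f_y(1)$ and $f_y(3)$. So all arcs between the parts $x$ and $y$ point the same way. This is false for an interlaced pair, and for the two parts of the ladder. For each of these pairs, therefore, one of the following holds:
\begin{itemize}
\item $f_x(i)<f_y(j)$ and $f_y(i)<f_x(j)$ for all $i<j$, in which case $f_x$ and $f_y$ are increasing;
\item both inequalities are reversed, in which case $f_x$ and $f_y$ are decreasing.
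\end{itemize}
These pairs connect all the parts, so the same alternative holds for all of them. It extends to the pair $a,c$ of the staircase, by comparing both with $f_b$ at an intermediate index.

The decreasing alternative is impossible when $k=\infty$. When $k$ is finite, it gives an embedding of a long expansion of $X^*$ with increasing index functions, and we repeat the argument with $X^*$ in place of $X$. It thus suffices to prove $Y=X$ under the increasing alternative. There we have
\[
\Gamma_X(x,y)=\Gamma_Y(\varphi(x),\varphi(y))\qquad\text{for all parts }x,y.
\]
In particular, $\varphi$ preserves both linked and unlinked pairs.

If $X$ is a twist of the ladder, then $Y_\infty$ has two unlinked parts with arcs in both directions between them. So $Y$ is a twist of the ladder too. As $\Gamma(a,b)=1$ and $\Gamma(b,a)=0$ in both, $\varphi$ is the identity.

If $X$ is a twist of the staircase, then being linked is not a transitive relation on the parts of $Y$. So $Y$ is a twist of the staircase and $\varphi(b)=b$. As $\Gamma(a,c)=1$ and $\Gamma(c,a)=0$ in both, $\varphi$ is again the identity.

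If $X$ is a twist of the join, untwist both tournaments. By the displayed equation, the map is still an embedding. The image of $a_1b_1c_1$ is now a cyclic triangle whose vertices lie in pairwise linked parts. In $L_\infty$ and $S_\infty$, pairwise linked parts induce a transitive tournament. So $Y$ is a twist of the join. The only cyclic triangles of $J_\infty$ are the triangles $a_ib_ic_i$, so $\varphi$ is a cyclic renaming.

In every case the displayed equation gives $Y=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
For (i), each $\mathcal C(X)$ has unbounded inversion number by Theorem~\ref{thm:main}(ii). Conversely, by Theorem~\ref{thm:main}(i), a hereditary class of unbounded inversion number contains some $X_k$ for every $k$. One twist $X$ occurs for infinitely many $k$, and then the class contains $\mathcal C(X)$. By Lemma~\ref{lem:rigid}, $\mathcal C(X)\subseteq\mathcal C(Y)$ holds only if $Y\in\{X,X^*\}$, in which case the classes are equal. As $X\ne X^*$, the $60$ twists give $30$ pairwise incomparable classes.

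For (ii), Theorem~\ref{thm:main}(ii) shows that a tournament containing $X_\infty$ has infinite inversion number. Conversely, suppose that $T$ has infinite inversion number. A family of $m$ vertex sets is a point of the compact space $(\F_2^m)^{V(T)}$, and transitivity is a condition on triples. By compactness, the finite subtournaments of $T$ have unbounded inversion number, and hence unbounded $\sigma$.

For possibly infinite sets, define $\sigma(V_1,V_2,V_3)$ as the supremum over finite subsets. Lemma~\ref{lem:step} remains true when this value is infinite. Indeed, we find $R$ inside suitable finite subsets, and by subadditivity one of the at most $8^q$ blocks still has infinite value. So the construction in the proof of Theorem~\ref{thm:main}(i) continues for ever. Infinitely many of the sets $R_s$ carry isomorphic structures, and Lemma~\ref{lem:template} gives some $X_\infty$.

Finally, the $60$ tournaments are pairwise incomparable by Lemma~\ref{lem:rigid}.
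\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
If the inversion number is unbounded, then the class contains some $\mathcal C(X)$. Take any $n$-vertex subtournament of $X_\infty$ that contains $X_{\lfloor n/3\rfloor}$, and apply Theorem~\ref{thm:main}(ii).

A class defined by forbidden subtournaments has bounded inversion number exactly when each $\mathcal C(X)$ contains one of them. A tournament on $h$ vertices lies in $\mathcal C(X)$ if and only if it is contained in $X_h$, since unused indices can be deleted. So the test is finite.
\end{proof}

\section{Extension to Oriented Graphs}\label{sec:oriented}

We pass from tournaments to oriented graphs by means of two standard facts. The inversion number cannot increase when arcs are deleted. Also, every oriented graph extends to a tournament on the same vertex set with the same inversion number \cite[Section 5]{BG}.

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
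By these facts, $\inv(D)$ is the minimum of $\inv(T)$ over the tournaments $T\supseteq D$ on $V(D)$. Each such $T$ satisfies $\frac13\sigma(T)\le\inv(T)\le6\sigma(T)+5$, by Theorem~\ref{thm:compare} and Lemma~\ref{lem:bjmo}. Taking minima gives the inequalities for $D$.

The tournaments extending $D_1\to D_2$ are exactly the dijoins $T_1\to T_2$ in which $T_i$ extends $D_i$. Every cyclic triangle of $T_1\to T_2$ lies in one factor, so its triangle tensor is the direct sum of $\tau_{T_1}$ and $\tau_{T_2}$. By Theorem~\ref{thm:gowers}, $\sigma(T_1\to T_2)=\sigma(T_1)+\sigma(T_2)$. Now minimise over $T_1$ and $T_2$.
\end{proof}

Theorem~\ref{thm:main} relies on large inversion number being visible in a small subtournament, and this fails for general oriented graphs. A graph on $n$ vertices has at most $n!\,2^{nm}$ orientations with inversion number at most $m$. For every $g$ there is an $\varepsilon>0$ such that, for all large $n$, some $n$-vertex graph of girth greater than $g$ has at least $n^{1+\varepsilon}$ edges. So there are oriented graphs of arbitrarily large inversion number in which every $g$ vertices induce a forest.

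\section{Further Directions and Open Questions}\label{sec:open}

The lower bound in Theorem~\ref{thm:compare} is attained by $J_k$. Indeed, the tensor of a cyclic triangle is the $3\times3$ determinant, which has slice rank $3$, so $\sigma(J_k)=3k$ while $\tmr(J_k)\le k$. We do not expect the upper bound to be sharp. The constant in it cannot be less than $1$, since $\sigma(T)\le|V(T)|$ and a random tournament has $\tmr(T)=(1-o(1))|V(T)|$.

\begin{ques}
What is the least $c$ such that $\tmr(T)\le c\,\sigma(T)+O(1)$ for all tournaments $T$?
\end{ques}

Theorem~\ref{thm:sigma} recovers additivity only up to a constant factor. It does not determine the least possible value of $\inv(D_1\to D_2)$ for given $\inv(D_1)$ and $\inv(D_2)$.

The constant $1/18$ in Corollary~\ref{cor:gap} is not optimised either. The subtournaments of $J_\infty$ show that it cannot exceed $1/3$. By Theorem~\ref{thm:basis}, and since a twist changes $\tmr$ by at most three, the best value depends only on the three untwisted shapes.

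\begin{ques}
Does every hereditary class of tournaments of unbounded inversion number have $n$-vertex members with inversion number at least $n/3-O(1)$?
\end{ques}

Finally, the high-girth examples in Section~\ref{sec:oriented} have large independent sets, which suggests an intermediate setting.

\begin{ques}
Is there a finite list of unavoidable families for oriented graphs of large inversion number whose independence number is at most a fixed constant?
\end{ques}

\end{document}
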